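\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\W}{\mathcal W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof that one locally private spline wavelet release\\
serves many plug-in estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randrianarisoa, Steinberger and Szab\'o showed that a single locally
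differentially private release of spline wavelet coefficients can be reused to
estimate a large class of functionals of a density. The rate is parametric for
smooth functionals and minimax, up to a logarithm, for atomic ones. We give a
short proof of this result and of its adaptive version, for the same mechanism
and the same estimators. A Neumann series bounds the sum of the absolute values
of the dual wavelets at each resolution. After that, every risk bound is a
geometric sum of coefficient errors. The proof needs less smoothness than the
original and gives adaptation in supremum norm. We also make explicit a growth
condition on the functional, which the original proof uses and without which
the risk can be infinite.
\end{abstract}

\section{Introduction}

In the local model of differential privacy \citep{Dwork06,Duchi18}, individuals
randomize their own records, and their privacy budget is spent as soon as the
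result is released. A mechanism that attains a minimax rate is usually designed
around one target \citep{Rohde20} and may be of little use for another.

Suppose, for instance, that one analyst wants the value $f(x_0)$ of the density
of the data, while a second wants $\int f^2$. The first needs information at a
fine scale, which can only be released with a lot of noise. The second hopes for
the parametric rate, which is lost if the same amount of noise is put on the
coarse features of $f$.

\citet{RSS25}, henceforth RSS, showed that one release can serve both analysts.
Each individual publishes spline wavelets evaluated at their record, with
Laplace noise that grows with the resolution. An analyst interested in
$\Lambda(f)$ builds a projection estimator $\hat f$ from these data and reports
$\Lambda(\hat f)$. In this paper we give an elementary proof of their rates of
convergence.

\subsection{Related results}

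The classes of smooth and atomic functionals, and their analysis by
linearization, are due to \citet{GM92}. The noise scales go back to
\citet{Butucea20}, who used them with orthonormal wavelets. For such bases,
\citet{Li23} bound the private risk in supremum norm, \citet{Lalanne26} plug
private density estimators into optimal transport maps, and \citet{Khan26}
construct adaptive confidence sets. These papers do not treat general
differentiable functionals, and we know of no proof of the theorems of RSS other
than the original one.

That proof controls the bias through a spline quasi-interpolant and the theorem
of \citet{Shadrin01} on de~Boor's conjecture. It bounds integrated and pointwise
variances separately, using frame operators and reproducing kernels. The
linearization requires a bounded differences inequality. Adaptation requires
further concentration inequalities for the estimator, at points and in $L^2$.

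The tools we use instead are classical. The decay of the inverse of a band
matrix is due to \citet{Demko77}, and we use a crude form of the polynomial
argument of \citet{DMS84}. That spline projections on regular meshes can be
bounded in supremum norm by elementary means has been known since \citet{DDW75}
and \citet{deBoor76}. Bounding a wavelet series level by level through its
largest coefficient is standard \citep{GN16}. The method of \citet{Lepski90} was
analysed in supremum norm for non-private spline and wavelet projections by
\citet{GN10}. What is new here is the reduction of the theorems of RSS to these
tools.

\subsection{Our contribution}

We prove Theorems 6.2, 6.3, 7.2 and 7.3 of RSS, which appear below as
Theorems~\ref{th:atomic}, \ref{th:smooth}, \ref{th:lepski} and
\ref{th:adaptive}. The only outside result we use is the construction of the
basis by \citet{Jia06}, which is needed to define the mechanism. The argument
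has three steps.
\begin{enumerate}
\item The dual wavelets satisfy
$\sum_k|\tilde\psi_{jk}^{(q)}(x)|\le C2^{j(q+1/2)}$. This one inequality turns
bounds on coefficients into bounds on the bias, the variance and the uniform
error of all derivatives.
\item A Chernoff bound for a single coefficient shows that the normalized errors
of all coefficients are dominated by one random variable with bounded moments.
Markov's inequality then disposes of the event on which $\Lambda$ cannot be
linearized.
\item Lepski's rule never goes beyond the larger of the oracle level and the last
level containing an unusually noisy coefficient. This is a deterministic fact,
so adaptation needs no further concentration inequality.
\end{enumerate}

The statements improve slightly along the way. The condition $p\ge m+2$ becomes
$p\ge m+1$, the measures describing $\Lambda$ need only have bounded mass, and
the adaptive bound holds in supremum norm. One hypothesis is added, because the
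printed statements are false without it; see Remark~\ref{rk:growth}. We do not
revisit the lower bounds of RSS or their preliminary single-resolution
estimator, although Remark~\ref{rk:log} recovers the rate of the latter.

\subsection{Organization of the paper}

Section~\ref{sec:model} describes the model, and Section~\ref{sec:wavelets}
proves the estimates we need on the basis. Sections~\ref{sec:estimator}
and~\ref{sec:adaptation} state the results for deterministic and data-driven
resolution levels, and Section~\ref{sec:examples} gives examples. The theorems
are proved in the two appendices.

\section{Notations and model assumptions}\label{sec:model}

The records $X_1,\dots,X_n$ are independent with density $f$ on $[0,1]$. We
write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2[0,1]$ and
$\norm{g}_{(\infty,q)}=\sum_{i=0}^q\norm{g^{(i)}}_\infty$. For an integer
$p\ge1$ and $M>0$, let $\W_p$ be the set of densities $f\in C^p[0,1]$ with
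$\norm f_{(\infty,p)}<M$. The model $\W$ is any subset of $\W_p$, possibly
$\W_p$ itself.

A Markov kernel $Q$ is \emph{$\alpha$-locally differentially private} if
$Q(\cdot\mid x)\le e^\alpha Q(\cdot\mid x')$ for all $x,x'\in[0,1]$. Individual
$i$ publishes $Z_i\sim Q(\cdot\mid X_i)$, independently of the others. We
abbreviate $N=n\alpha^2$.

Throughout, $\Lambda\colon C^p[0,1]\to\R$ is measurable and \emph{differentiable
of order $m$}, where $0\le m<p$. This means that there are $\delta,L>0$, measures
$\lambda_0,\dots,\lambda_m$ of mass at most $L$ and linear functionals $T_f$ such
that
\begin{equation}\label{eq:expansion}
|\Lambda(f+h)-\Lambda(f)-T_fh|\le L\sum_{q=0}^m\int (h^{(q)})^2\,d\lambda_q
\end{equation}
for all $f\in\W$ and $h\in C^p[0,1]$ with $\norm h_{(\infty,m)}\le\delta$. We
call $\Lambda$
\begin{itemize}
\item \emph{atomic of index $s$} if $T_fh=\sum_{q=0}^s\int h^{(q)}\,d\mu_{q,f}$
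for signed measures $\mu_{q,f}$ of total variation at most $L$;
\item \emph{smooth} if $T_fh=\langle\omega_f,h\rangle$ with
$\omega_f\in C^1[0,1]$ and $\norm{\omega_f}_{(\infty,1)}\le L$.
\end{itemize}
RSS also ask that the top measure have an atom, and that each measure be the sum
of a discrete part and a part with bounded density. We need neither condition.
Since \eqref{eq:expansion} says nothing about $\Lambda$ far from $\W$, we also
assume the following throughout.

\begin{assumption}\label{as:growth}
There is $\kappa\ge1$ such that
$|\Lambda(g)|\le L(1+\norm g_{(\infty,p)})^\kappa$ whenever $g$ belongs to $\W$
or is a possible value of the density estimator.
\end{assumption}

\begin{remark}\label{rk:growth}
The proof in RSS uses a stronger condition. Their inequality (B.1),
$|\Lambda(f)-\Lambda(g)|\le C\norm{f-g}_{(\infty,p)}$, is established for
$f,g\in\W_p$. It is then applied with $g$ equal to the estimator, where it
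implies Assumption~\ref{as:growth} with $\kappa=1$.

Some condition of this kind is necessary. The functional
$\Lambda(g)=\exp\{(1+g(0))^2\}$ is differentiable of order $0$ and atomic of
index $0$. The value at $0$ of the estimator \eqref{eq:estimator} is the sum of a
nondegenerate Laplace variable and a variable independent of it. The plug-in risk
is therefore infinite for every $n$.

Alternatively, one can drop Assumption~\ref{as:growth} and truncate the plug-in
estimator to a bounded interval containing $\Lambda(\W)$. Such an interval exists
under the printed hypotheses of RSS, by (B.1) on $\W_p$. All our bounds then
hold with constants that depend on the interval; see the proof of
Lemma~\ref{lem:linear}.
\end{remark}

The letters $C$ and $c$ denote positive constants that may change from line to
line. They may depend on $M,\delta,L,\kappa$ and on the parameters $d,a,A,\tau$
introduced below. They never depend on $n$, $\alpha$, $f$ or a resolution level.

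\section{Splines and spline wavelets}\label{sec:wavelets}

Fix a degree $d\ge2$, and let $j_0$ be the least integer with $2^{j_0}\ge2d+1$. A
\emph{level} is an integer $j\ge j_0-1$, and sums over $j$ run over levels. Let
$\mathcal V_j$ be the space of functions in $C^{d-1}[0,1]$ that are polynomials
of degree at most $d$ on each dyadic interval of length $2^{-j}$. Put
$\mathcal U_{j_0-1}=\mathcal V_{j_0}$, and for $j\ge j_0$ let $\mathcal U_j$ be
the orthogonal complement of $\mathcal V_j$ in $\mathcal V_{j+1}$. Then
$L^2[0,1]=\bigoplus_j\mathcal U_j$.

The basis $(\psi_{jk})_{k\in\mathcal M_j}$ of $\mathcal U_j$, with
$\mathcal M_j\subset\mathbb Z$, consists of the normalized B-splines if $j=j_0-1$
and of the wavelets of \citet{Jia06} if $j\ge j_0$. There is an integer $K\ge2$,
depending only on $d$, such that at every level
\begin{itemize}
\item[(W1)] $|\mathcal M_j|\le K2^j$, and $\psi_{jk}$ vanishes outside
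$[(k-K)2^{-j},(k+K)2^{-j}]$;
\item[(W2)] $\norm{\psi_{jk}^{(q)}}_\infty\le K2^{j(q+1/2)}$ for $0\le q\le d-1$;
\item[(W3)] the Gram matrix $G_j=(\langle\psi_{jk},\psi_{jl}\rangle)_{k,l}$ has
its eigenvalues in $[1/K,K]$.
\end{itemize}
The first two properties hold because the wavelets are dilates, translates and
reflections of finitely many compactly supported splines. The third is the
stability of Jia's basis. The dual functions are
$\tilde\psi_{jk}=\sum_l(G_j^{-1})_{kl}\psi_{jl}$, so the orthogonal projection of
$g$ onto $\mathcal U_j$ is $\sum_k\langle g,\psi_{jk}\rangle\tilde\psi_{jk}$.

\begin{lemma}\label{lem:basis}
For every level $j$ and $0\le q\le d-1$,
\begin{itemize}
\item[(a)] $\sum_k|\tilde\psi_{jk}^{(q)}(x)|\le C2^{j(q+1/2)}$ for all
$x\in[0,1]$. In particular,
\begin{equation}\label{eq:synthesis}
\Bigl\lVert\sum_k\gamma_k\tilde\psi_{jk}\Bigr\rVert_{(\infty,q)}
\le C2^{j(q+1/2)}\max_k|\gamma_k|\qquad\text{for all real }\gamma_k;
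\end{equation}
\item[(b)] $|\langle g,\psi_{jk}\rangle|\le C2^{-j(q+1/2)}\norm g_{(\infty,q)}$
for all $g\in C^q[0,1]$;
\item[(c)] $\norm g_{(\infty,q)}\le C2^{jq}\norm g_\infty$ for all
$g\in\mathcal V_{j+1}$.
\end{itemize}
The constants depend only on $d$.
\end{lemma}

\begin{proof}
(a) By (W3), the symmetric matrix $R=I-G_j/K$ has operator norm at most
$\rho=1-K^{-2}$, and $G_j^{-1}=K^{-1}\sum_{i\ge0}R^i$. By (W1), $R_{kl}=0$ when
$|k-l|>2K$. Hence each column of $R^i$ has at most $4Ki+1$ nonzero entries, each
of modulus at most $\rho^i$, and
\[
\sum_k|(G_j^{-1})_{kl}|\le K^{-1}\sum_{i\ge0}(4Ki+1)\rho^i\le C .
\]
It follows that
$\sum_k|\tilde\psi_{jk}^{(q)}(x)|\le C\sum_l|\psi_{jl}^{(q)}(x)|$. The last sum
has at most $2K+1$ nonzero terms, and (W2) bounds each of them.

(b) By (W1) and (W2), $\norm{\psi_{jk}}_{L^1}\le C2^{-j/2}$. This settles the
cases $q=0$ and $j=j_0-1$. Otherwise, subtract from $g$ its Taylor polynomial of
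degree $q-1$ at a point of the support of $\psi_{jk}$. This polynomial lies in
$\mathcal V_{j_0}$, so it is orthogonal to $\psi_{jk}$. On the support, the
remainder is at most $(2K2^{-j})^q\norm{g^{(q)}}_\infty$ in modulus.

(c) We may assume $q\ge1$. Expand
$g=\sum_{l\le j}\sum_k\langle g,\psi_{lk}\rangle\tilde\psi_{lk}$. Then
\eqref{eq:synthesis} and (b), the latter with $q=0$, give
$\norm g_{(\infty,q)}\le C\sum_{l\le j}2^{lq}\norm g_\infty
\le C2^{jq}\norm g_\infty$.
\end{proof}

\section{Spline wavelet plug-in estimator}\label{sec:estimator}

For every level $j$ with $4^j\le n$ and every $k\in\mathcal M_j$, individual $i$
publishes
\begin{equation}\label{eq:release}
Z_{ijk}=\psi_{jk}(X_i)+\sigma_jY_{ijk},
\end{equation}
where the $Y_{ijk}$ have density $e^{-|y|}/2$ and are independent of each other
and of the records. Fix $a>1$ and put $\Delta_j=\sup_x\sum_k|\psi_{jk}(x)|$. We
require the noise scales to satisfy, for some constant $A$,
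\begin{equation}\label{eq:scales}
\sum_j\frac{2\Delta_j}{\sigma_j}\le\alpha
\qquad\text{and}\qquad
0<\sigma_j\le A\alpha^{-1}j^a2^{j/2}.
\end{equation}
Since $\Delta_j\le K(2K+1)2^{j/2}$, both conditions hold for
$\sigma_j=A\alpha^{-1}j^a2^{j/2}$ with $A=2K(2K+1)a/(a-1)$. Only the second
condition enters the risk bounds, which therefore cover the scales (6.2) of RSS.

\begin{proposition}
The mechanism \eqref{eq:release} is $\alpha$-locally differentially private.
\end{proposition}

\begin{proof}
By the triangle inequality, the logarithm of the ratio of the conditional
densities of $Z_i$ given $X_i=x$ and given $X_i=x'$ is at most
$\sum_{j,k}|\psi_{jk}(x)-\psi_{jk}(x')|/\sigma_j\le\sum_j2\Delta_j/\sigma_j
\le\alpha$.
\end{proof}

With $\bar Z_{jk}=n^{-1}\sum_iZ_{ijk}$, the density estimator at level $J$ is
\begin{equation}\label{eq:estimator}
\hat f_J=\sum_{j\le J}\sum_{k\in\mathcal M_j}\bar Z_{jk}\tilde\psi_{jk}
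\in\mathcal V_{J+1}.
\end{equation}
The next two theorems concern the same release, which involves neither $\Lambda$
nor $p$. They are proved in Appendix~\ref{app:main}.

\begin{theorem}\label{th:atomic}
Let $\Lambda$ be atomic of index $s$, with $\max(s+1,m+1,2m-s)\le p\le d-1$. If
the level $J$ satisfies
$2^J\le(n\alpha^2\log^{-2a}n)^{\frac1{2p+2}}\wedge n^{\frac1{2p+1}}<2^{J+1}$,
then
\[
\sup_{f\in\W}\E_f|\Lambda(\hat f_J)-\Lambda(f)|
\le C\Bigl[(n\alpha^2\log^{-2a}n)^{-\frac{p-s}{2p+2}}
\vee n^{-\frac{p-s}{2p+1}}\Bigr].
\]
\end{theorem}

\begin{theorem}\label{th:smooth}
Let $\Lambda$ be smooth, with $2m\le p\le d-1$, and let $N=n\alpha^2\ge e$. If
the level $J$ satisfies
\begin{equation}\label{eq:window}
(n\wedge N)^{\frac1{2p}}\le2^J\le
(N\log^{-4a}N)^{\frac1{4m+4}}\wedge n^{\frac1{4m+2}},
\end{equation}
then
\[
\sup_{f\in\W}\E_f|\Lambda(\hat f_J)-\Lambda(f)|
\le C\bigl[n^{-1/2}\vee(n\alpha^2)^{-1/2}\bigr].
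\]
\end{theorem}

The range \eqref{eq:window} contains both ranges in (6.4) of RSS. Under their
condition $p>2m+2$, it contains a level as soon as $n\wedge N$ is large.

\begin{remark}\label{rk:log}
If the release may depend on $p$, the logarithm in Theorem~\ref{th:atomic} can be
removed. Let $2^J\le N^{1/(2p+2)}\wedge n^{1/(2p+1)}<2^{J+1}$, put
$b_j=j\wedge(1+|j-J|)$, and take $\sigma_j=A\alpha^{-1}b_j^a2^{j/2}$ with
$A=6K(2K+1)a/(a-1)$. Then \eqref{eq:scales} holds, so privacy and
Theorem~\ref{th:smooth} are unaffected. Now replace $j$ by $b_j$ in the factor
$j^{2a}$ of \eqref{eq:v} below. The proof of Lemma~\ref{lem:noise} is unchanged.
The bound \eqref{eq:geometric} still holds at level $J$, because
$v_j\le(1+J-j)^a2^{-(J-j)/2}v_J$ for $j\le J$. Finally
$v_J^2\le2\cdot4^{-Jp}$, because $b_J=1$. The proof of Theorem~\ref{th:atomic}
uses nothing else about $v_j$, and it now gives the rate
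$N^{-(p-s)/(2p+2)}\vee n^{-(p-s)/(2p+1)}$.
\end{remark}

\section{Adaptation with spline wavelets}\label{sec:adaptation}

The level in Theorem~\ref{th:atomic} depends on $p$. To choose it from the data,
define
\begin{equation}\label{eq:v}
v_j^2=\frac{2^j}{n}+\frac{j^{2a}4^j}{n\alpha^2},\qquad t_j=\sqrt j\,v_j,
\end{equation}
and let $\mathcal J$ be the set of levels with $2^j\le n^{1/3}$. Take an integer
$M_n\ge2C_dn^{1/3}$, where $C_d$ is the constant of Lemma~\ref{lem:basis}(c), and
put
\[
\norm g_*=\norm g_{L^2}\vee\max_{0\le i\le M_n}|g(i/M_n)|.
\]
For $\tau>0$ and any fixed $\bar s\in\{0,\dots,d-1\}$, let
\begin{equation}\label{eq:lepski}
\hat\jmath=\min\Bigl\{j\in\mathcal J:\
\norm{(\hat f_l-\hat f_j)^{(q)}}_*^2\le\tau\,4^{lq}t_l^2
\ \text{ for all }l\in\mathcal J\text{ with }l>j\text{ and all }q\le\bar s\Bigr\},
\end{equation}
and set $\hat f=\hat f_{\hat\jmath}$. The rule of RSS is the case $\bar s=p$ and
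$M_n\gtrsim n^{4/3}$. The choice $\bar s=0$ gives a rule in which $p$ does not
appear. The rates are expressed through
\[
\Gamma=(n\alpha^2\log^{-(1+2a)}n)^{\frac1{2p+2}}\wedge(n/\log n)^{\frac1{2p+1}},
\]
and we assume that the sample is large enough for $n\ge3$ and
$\Gamma\ge2^{j_0-1}$. Both theorems are proved in Appendix~\ref{app:adaptation}.

\begin{theorem}\label{th:lepski}
There is $\tau_0=\tau_0(a,A,d,M)$ such that, for $\tau\ge\tau_0$ and
$0\le s<p\le d-1$,
\[
\sup_{f\in\W_p}\E_f\norm{\hat f-f}_{(\infty,s)}^2\le C\,\Gamma^{-2(p-s)}.
\]
\end{theorem}

In particular, the same bound holds for the integrated and the pointwise squared
risk of $\hat f^{(s)}$.

\begin{theorem}\label{th:adaptive}
Let $\Lambda$ be atomic of index $s$, with $\max(s+1,m+1,2m-s)\le p\le d-1$.
There is $\tau_0=\tau_0(a,A,d,M,\kappa)$ such that, for $\tau\ge\tau_0$,
\[
\sup_{f\in\W}\E_f|\Lambda(\hat f)-\Lambda(f)|
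\le C\Bigl[(n\alpha^2\log^{-(1+2a)}n)^{-\frac{p-s}{2p+2}}
\vee(n/\log n)^{-\frac{p-s}{2p+1}}\Bigr].
\]
\end{theorem}

\section{Examples}\label{sec:examples}

We check the hypotheses, including Assumption~\ref{as:growth}, for three of the
functionals considered by RSS.

\subsection{\texorpdfstring{$\Lambda(f)=f^{(r)}(x_0)$}{Point evaluation}}
This functional is linear and atomic of index $r$, with $m=0$ and $\kappa=1$.
Theorems~\ref{th:atomic} and~\ref{th:adaptive} apply whenever $r<p\le d-1$. This
includes the case $r=0$, $p=1$.

\subsection{\texorpdfstring{$\Lambda(f)=\int_0^1f^2$}{The quadratic functional}}
Here $\omega_f=2f$, the remainder is $\int h^2$, and $m=0$. The functional is not
globally Lipschitz, but Assumption~\ref{as:growth} holds with $\kappa=2$.
Theorem~\ref{th:smooth} gives the parametric rate for $3\le p\le d-1$.

\subsection{\texorpdfstring{$\Lambda(f)=\int_0^1f\log f$}{Entropy}}
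Let $\W=\{f\in\W_p:f\ge\eta\}$ for some $\eta>0$, and extend the functional by
$\Lambda(g)=\int g\log|g|$, with $0\log0=0$. For $\norm h_\infty\le\eta/2$, the
expansion holds with $\omega_f=1+\log f$ and a remainder of at most
$\eta^{-1}\int h^2$. Again $m=0$ and $\kappa=2$, and Theorem~\ref{th:smooth}
gives the parametric rate for $3\le p\le d-1$.

\appendix

\section{Proofs of Section~\ref{sec:estimator} on plug-in estimators}
\label{app:main}

Fix $f\in\W_p$ with $1\le p\le d-1$. All levels at which data are used satisfy
$4^j\le n$. With $v_j$ and $t_j$ as in \eqref{eq:v}, put
\[
\beta_{jk}=\langle f,\psi_{jk}\rangle,\qquad
\xi_{jk}=\bar Z_{jk}-\beta_{jk},\qquad
w_j=2^{-j/2}v_j,\qquad
\eps_j=2^{-jp}+v_j.
\]
We have $\sqrt2\,v_j\le v_{j+1}\le2^{a+1}v_j$. Hence, for $0\le q\le d-1$,
\begin{equation}\label{eq:geometric}
\sum_{j\le J}2^{jq}v_j\le C2^{Jq}v_J,
\qquad\text{and so}\qquad
\sum_{j\le J}2^{jq}t_j\le C2^{Jq}t_J.
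\end{equation}

\subsection{Three lemmas}

The first lemma contains all the concentration we need. Let
\[
\zeta_j=\frac{\max_k|\xi_{jk}|}{\sqrt j\,w_j},
\qquad
\zeta=1+\max_{j:\,4^j\le n}\zeta_j .
\]

\begin{lemma}\label{lem:noise}
\begin{itemize}
\item[(a)] $\E(\sum_k\gamma_k\xi_{jk})^2\le Cw_j^2\sum_k\gamma_k^2$ for all real
$\gamma_k$.
\item[(b)] There are constants $c>0$ and $u_0\ge1$ such that
$\P(\zeta_j>u)\le e^{-cju}$ for all $u\ge u_0$. Consequently
$\E\zeta^r\le C_r$ for every $r\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $nw_j^2=1+\alpha^{-2}j^{2a}2^j$, we have $nw_j^2\ge1$ and
$\sigma_j^2\le A^2nw_j^2$.

(a) The sum is an average of $n$ independent centred variables. By (W3) and
$f\le M$, each has variance at most $(MK+2\sigma_j^2)\sum_k\gamma_k^2$.

(b) The centred variable $U=\psi_{jk}(X_1)-\beta_{jk}$ satisfies
$|U|\le2K2^{j/2}$ and $\E U^2\le MK$. Let $c_0=1/(2K+2A)$ and
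$\theta=\pm c_0\sqrt j/(nw_j)$. As $j2^j\le n$, we have $|\theta U|\le1$ and
$|\theta|\sigma_j\le1/2$. Using $e^x\le1+x+x^2$ for $|x|\le1$, we obtain
\[
\E e^{\theta U}\le e^{MK\theta^2},
\qquad
\E e^{\theta\sigma_jY_{1jk}}=(1-\theta^2\sigma_j^2)^{-1}
\le e^{2\sigma_j^2\theta^2}.
\]
By independence,
$\E e^{n\theta\xi_{jk}}\le\exp\{n\theta^2(MK+2\sigma_j^2)\}\le e^{Cj}$. Summing
over $k$ and the two signs gives $\E e^{c_0j\zeta_j}\le2K2^je^{Cj}\le e^{C'j}$.
Markov's inequality yields the tail bound with $c=c_0/2$ and
$u_0=1\vee(2C'/c_0)$. Summing it over $j$ gives $\P(\zeta>1+u)\le Ce^{-cu}$ for
$u\ge u_0$, which bounds the moments.
\end{proof}

\begin{lemma}\label{lem:error}
For $0\le q\le p-1$ and every level $J$ with $4^J\le n$,
\begin{align}
\sup_x\E\bigl[(\hat f_J-f)^{(q)}(x)\bigr]^2&\le C4^{Jq}\eps_J^2,
\label{eq:pointwise}\\
\norm{\hat f_J-f}_{(\infty,q)}&\le C\zeta\,2^{Jq}(2^{-Jp}+t_J).
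\label{eq:uniform}
\end{align}
The second bound holds for every outcome, simultaneously for all such $J$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:basis}(b) gives $|\beta_{jk}|\le C2^{-j(p+1/2)}$. By
\eqref{eq:synthesis},
$\norm{\sum_k\beta_{jk}\tilde\psi_{jk}}_{(\infty,q)}\le C2^{-j(p-q)}$. So the
$L^2$ expansion of $f$ converges in $C^{p-1}[0,1]$, and
\begin{equation}\label{eq:split}
\hat f_J-f=S_J-B_J,\qquad
S_J=\sum_{j\le J}\sum_k\xi_{jk}\tilde\psi_{jk},\qquad
\norm{B_J}_{(\infty,q)}\le C2^{-J(p-q)},
\end{equation}
where $B_J=\sum_{j>J}\sum_k\beta_{jk}\tilde\psi_{jk}$. Minkowski's inequality and
Lemmas~\ref{lem:basis}(a) and~\ref{lem:noise}(a) give
\[
\bigl(\E\,S_J^{(q)}(x)^2\bigr)^{1/2}
\le\sum_{j\le J}\sum_k|\tilde\psi_{jk}^{(q)}(x)|\,(\E\xi_{jk}^2)^{1/2}
\le C\sum_{j\le J}2^{jq}v_j .
\]
Likewise, \eqref{eq:synthesis} and $|\xi_{jk}|\le\zeta2^{-j/2}t_j$ give
$\norm{S_J}_{(\infty,q)}\le C\zeta\sum_{j\le J}2^{jq}t_j$. Both claims now follow
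from \eqref{eq:geometric}.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $f\in\W$, let $\hat g$ be one of our density estimators, and put
$h=\hat g-f$. Suppose that an integer $J\ge1$ and a random variable $W\ge1$
satisfy
\begin{equation}\label{eq:envelope}
\norm h_{(\infty,m)}\le W2^{-J/4},\qquad
\norm{\hat g}_{(\infty,p)}\le W2^{Jp}.
\end{equation}
Then, with $r=4d(\kappa+1)$,
\[
\E|\Lambda(\hat g)-\Lambda(f)|\le\E|T_fh|
+C\max_{q\le m}\sup_x\E\,h^{(q)}(x)^2+C2^{-Jp}\,\E W^{r+\kappa}.
\]
\end{lemma}

\begin{proof}
On the event $\norm h_{(\infty,m)}\le\delta$, the expansion \eqref{eq:expansion}
and Fubini's theorem give the first two terms. On its complement we have
$1\le(W2^{-J/4}/\delta)^r$, so Assumption~\ref{as:growth} yields
\[
|\Lambda(\hat g)-\Lambda(f)|\le C(W2^{Jp})^\kappa\,(W2^{-J/4}/\delta)^r
\le C2^{-Jp}W^{r+\kappa}.
\]
For the truncated estimator of Remark~\ref{rk:growth}, truncation cannot increase
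the error on the first event. On the second, the error is at most the length of
the interval, so the same bound holds without Assumption~\ref{as:growth}.
\end{proof}

We record what this gives at a deterministic level. Let $h=\hat f_J-f$ and
suppose that
\begin{equation}\label{eq:small}
4^J\le n\qquad\text{and}\qquad2^{Jm}\eps_J\le3\cdot2^{-J/2}.
\end{equation}
Then \eqref{eq:uniform} gives
$\norm h_{(\infty,m)}\le C\zeta\sqrt J\,2^{-J/2}\le C\zeta2^{-J/4}$, and
Lemma~\ref{lem:basis}(c) gives
$\norm{\hat f_J}_{(\infty,p)}\le C2^{Jp}(M+\norm h_\infty)\le C\zeta2^{Jp}$. Thus
\eqref{eq:envelope} holds with $W=C\zeta$. By Lemma~\ref{lem:noise}(b) and
\eqref{eq:pointwise},
\begin{equation}\label{eq:master}
\E|\Lambda(\hat f_J)-\Lambda(f)|\le\E|T_fh|+C\bigl(4^{Jm}\eps_J^2+2^{-Jp}\bigr).
\end{equation}

\subsection{Proof of Theorem~\ref{th:atomic}}

The choice of $J$ gives $4^J\le n$, hence $J\le\log n$, and then
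$v_J^2\le2\cdot4^{-Jp}$. So $\eps_J\le3\cdot2^{-Jp}$, and \eqref{eq:small} holds
because $m<p$. By Fubini's theorem and \eqref{eq:pointwise},
\[
\E|T_fh|\le\sum_{q\le s}\int\E|h^{(q)}|\,d|\mu_{q,f}|\le C2^{-J(p-s)}.
\]
The other terms of \eqref{eq:master} are at most $C(2^{-2J(p-m)}+2^{-Jp})$. This
is at most $C2^{-J(p-s)}$ because $p\ge2m-s$. The lower bound on $2^{J+1}$ turns
$2^{-J(p-s)}$ into the stated rate.\qed

\subsection{Proof of Theorem~\ref{th:smooth}}

Put $\nu=n\wedge N$. By \eqref{eq:window} and $\log N\ge1$, we have $4^J\le\nu$
and so $J\le\log N$. Using \eqref{eq:window} again, together with $p\ge2m$,
\[
4^{Jm}v_J^2=\frac{2^{J(2m+1)}}n+\frac{J^{2a}2^{J(2m+2)}}N\le2\nu^{-1/2},
\qquad
4^{-J(p-m)}\le2^{-Jp}\le\nu^{-1/2}.
\]
Hence $2^{Jm}\eps_J\le3\nu^{-1/4}\le3\cdot2^{-J/2}$. So \eqref{eq:small} holds,
and the last two terms of \eqref{eq:master} are at most $C\nu^{-1/2}$.

It remains to bound
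$T_fh=\langle\omega_f,S_J\rangle-\langle\omega_f,B_J\rangle$. By
\eqref{eq:split}, $|\langle\omega_f,B_J\rangle|\le C2^{-Jp}\le C\nu^{-1/2}$. The
vector with entries $\gamma_{jk}=\langle\omega_f,\tilde\psi_{jk}\rangle$ is
$G_j^{-1}$ applied to $(\langle\omega_f,\psi_{jk}\rangle)_k$. Thus (W1), (W3) and
Lemma~\ref{lem:basis}(b) with $q=1$ give
$\sum_k\gamma_{jk}^2\le C2^j2^{-3j}=C4^{-j}$. By Lemma~\ref{lem:noise}(a),
\[
\E|\langle\omega_f,S_J\rangle|
\le\sum_{j\le J}\E\Bigl|\sum_k\gamma_{jk}\xi_{jk}\Bigr|
\le C\sum_j2^{-j}w_j
\le C\sum_j\Bigl(\frac{2^{-j}}{\sqrt n}+\frac{j^a2^{-j/2}}{\sqrt N}\Bigr)
\le C\nu^{-1/2}.
\]
This completes the proof.\qed

\section{Proofs of Section~\ref{sec:adaptation} on adaptation}
\label{app:adaptation}

We keep the notation of Appendix~\ref{app:main}. If $l\in\mathcal J$ and
$g\in\mathcal V_{l+1}$, then Lemma~\ref{lem:basis}(c) and the choice of $M_n$ give
$\norm g_\infty\le\norm g_*+\norm{g'}_\infty/M_n\le\norm g_*+\norm g_\infty/2$.
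Therefore
\begin{equation}\label{eq:grid}
\norm g_{(\infty,q)}\le C2^{lq}\norm g_*,\qquad0\le q\le d-1.
\end{equation}

Let $J$ be the largest $j\in\mathcal J$ with $t_j\le\sqrt2\cdot2^{-jp}$. The level
$j=\lfloor\log_2\Gamma\rfloor$ belongs to $\mathcal J$ and satisfies this
inequality, because $j\le\log n$. So $J$ exists and $2^J>\Gamma/2$.

\begin{lemma}\label{lem:adaptive}
For every $r\ge1$ there is $\tau_0=\tau_0(a,A,d,M,r)$ with the following
property. If $\tau\ge\tau_0$, there is a random variable $W\ge1$ with
$\E W^r\le C_r$ such that
\[
\norm{\hat f-f}_{(\infty,q)}\le W2^{-J(p-q)}\quad(0\le q<p),
\qquad
\norm{\hat f}_{(\infty,p)}\le W2^{Jp}.
\]
\end{lemma}

\begin{proof}
With $c$ and $u_0$ from Lemma~\ref{lem:noise}(b), fix $u\ge u_0$ such that
$cu\ge2r(d+a+2)$. Let $\tilde J$ be the largest element of
$\{J\}\cup\{j\in\mathcal J:\zeta_j>u\}$.

We first show that $\hat\jmath\le\tilde J$. If $j\in\mathcal J$ and $j>\tilde J$,
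then $2^{-jp}\le t_j$ and $\zeta_j\le u$. Hence
$|\bar Z_{jk}|\le|\beta_{jk}|+|\xi_{jk}|\le Cu2^{-j/2}t_j$. For $l\in\mathcal J$
with $l>\tilde J$ and $q\le d-1$, the bounds \eqref{eq:synthesis} and
\eqref{eq:geometric} now give
\[
\norm{(\hat f_l-\hat f_{\tilde J})^{(q)}}_*
\le\norm{\hat f_l-\hat f_{\tilde J}}_{(\infty,q)}
\le Cu\sum_{\tilde J<j\le l}2^{jq}t_j\le C_1u\,2^{lq}t_l,
\]
where $C_1$ depends only on $d$ and $M$. Put $\tau_0=(C_1u)^2$. For
$\tau\ge\tau_0$, the level $\tilde J$ passes all the tests in \eqref{eq:lepski},
so $\hat\jmath\le\tilde J$.

Either $\hat\jmath=\tilde J$, or $\hat\jmath$ passes the test with $l=\tilde J$
and $q=0$. In both cases
$\norm{\hat f_{\tilde J}-\hat f}_*\le\sqrt\tau\,t_{\tilde J}$. We combine this
with \eqref{eq:grid} and with \eqref{eq:uniform} at level $\tilde J$. Since
$t_{j+1}\le2^{a+2}t_j$ and $t_J\le\sqrt2\cdot2^{-Jp}$, we get for $q<p$
\[
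\norm{\hat f-f}_{(\infty,q)}
\le C\zeta\,2^{\tilde Jq}\bigl(2^{-\tilde Jp}+t_{\tilde J}\bigr)
\le C\zeta\,2^{(q+a+2)(\tilde J-J)}\,2^{-J(p-q)}.
\]
As $\hat f\in\mathcal V_{\tilde J+1}$, Lemma~\ref{lem:basis}(c) and the case
$q=0$ of this bound give
\[
\norm{\hat f}_{(\infty,p)}\le C2^{\tilde Jp}\bigl(M+\norm{\hat f-f}_\infty\bigr)
\le C\zeta\,2^{(p+a+2)(\tilde J-J)}\,2^{Jp}.
\]
So both claimed inequalities hold with $W=C\zeta\,2^{(d+a+2)(\tilde J-J)}$.

Finally, $\P(\tilde J=j)\le\P(\zeta_j>u)\le e^{-cju}$ for $j>J$. By the choice of
$u$,
\[
\E\,2^{2r(d+a+2)(\tilde J-J)}\le1+\sum_{j>J}(2/e)^{2r(d+a+2)j}\le C.
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:noise}(b) give
$\E W^r\le C_r$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lepski}}

Apply Lemma~\ref{lem:adaptive} with $r=2$ and $q=s$, and use $2^J>\Gamma/2$.\qed

\subsection{Proof of Theorem~\ref{th:adaptive}}

Apply Lemma~\ref{lem:adaptive} with moment order $4d(\kappa+1)+\kappa$, and put
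$h=\hat f-f$. Since $m<p$, condition \eqref{eq:envelope} holds. As
$|T_fh|\le L\norm h_{(\infty,s)}$, Lemma~\ref{lem:linear} gives
\[
\E|\Lambda(\hat f)-\Lambda(f)|
\le C\bigl(2^{-J(p-s)}+2^{-2J(p-m)}+2^{-Jp}\bigr)\le C\,\Gamma^{-(p-s)},
\]
where the last step uses $p\ge2m-s$ and $2^J>\Gamma/2$. This is the stated
rate.\qed

\begin{thebibliography}{99}

\bibitem[Butucea et~al.(2020)]{Butucea20}
Butucea, C., Dubois, A., Kroll, M. and Saumard, A. (2020).
Local differential privacy: elbow effect in optimal density estimation and
adaptation over Besov ellipsoids. \emph{Bernoulli} \textbf{26}, 1727--1764.

\bibitem[de~Boor(1976)]{deBoor76}
de~Boor, C. (1976).
A bound on the $L_\infty$-norm of $L_2$-approximation by splines in terms of a
global mesh ratio. \emph{Math. Comp.} \textbf{30}, 765--771.

\bibitem[Demko(1977)]{Demko77}
Demko, S. (1977).
Inverses of band matrices and local convergence of spline projections.
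\emph{SIAM J. Numer. Anal.} \textbf{14}, 616--619.

\bibitem[Demko et~al.(1984)]{DMS84}
Demko, S., Moss, W.~F. and Smith, P.~W. (1984).
Decay rates for inverses of band matrices.
\emph{Math. Comp.} \textbf{43}, 491--499.

\bibitem[Douglas et~al.(1975)]{DDW75}
Douglas, J., Dupont, T. and Wahlbin, L. (1975).
Optimal $L_\infty$ error estimates for Galerkin approximations to solutions of
two-point boundary value problems. \emph{Math. Comp.} \textbf{29}, 475--483.

\bibitem[Duchi et~al.(2018)]{Duchi18}
Duchi, J.~C., Jordan, M.~I. and Wainwright, M.~J. (2018).
Minimax optimal procedures for locally private estimation.
\emph{J. Amer. Statist. Assoc.} \textbf{113}, 182--201.

\bibitem[Dwork et~al.(2006)]{Dwork06}
Dwork, C., McSherry, F., Nissim, K. and Smith, A. (2006).
Calibrating noise to sensitivity in private data analysis.
In \emph{Theory of Cryptography}, 265--284. Springer.

\bibitem[Gin\'e and Nickl(2010)]{GN10}
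Gin\'e, E. and Nickl, R. (2010).
Adaptive estimation of a distribution function and its density in sup-norm loss
by wavelet and spline projections. \emph{Bernoulli} \textbf{16}, 1137--1163.

\bibitem[Gin\'e and Nickl(2016)]{GN16}
Gin\'e, E. and Nickl, R. (2016).
\emph{Mathematical Foundations of Infinite-Dimensional Statistical Models}.
Cambridge University Press.

\bibitem[Goldstein and Messer(1992)]{GM92}
Goldstein, L. and Messer, K. (1992).
Optimal plug-in estimators for nonparametric functional estimation.
\emph{Ann. Statist.} \textbf{20}, 1306--1328.

\bibitem[Jia(2006)]{Jia06}
Jia, R.-Q. (2006).
Stable bases of spline wavelets on the interval.
In \emph{Wavelets and Splines: Athens 2005}. Nashboro Press.

\bibitem[Khan and Randrianarisoa(2026)]{Khan26}
Khan, A. and Randrianarisoa, T. (2026).
Adaptive confidence sets for nonparametric density estimation under local
differential privacy. arXiv:2610.15982.

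\bibitem[Lalanne et~al.(2026)]{Lalanne26}
Lalanne, C., Rodr\'iguez-V\'itores, D., Iutzeler, F. and Loubes, J.-M. (2026).
Minimax private estimation of smooth optimal-transport maps. arXiv:2606.04683.

\bibitem[Lepski(1990)]{Lepski90}
Lepski, O.~V. (1990).
On a problem of adaptive estimation in Gaussian white noise.
\emph{Theory Probab. Appl.} \textbf{35}, 454--466.

\bibitem[Li et~al.(2023)]{Li23}
Li, M., Berrett, T.~B. and Yu, Y. (2023).
On robustness and local differential privacy.
\emph{Ann. Statist.} \textbf{51}, 717--737.

\bibitem[Randrianarisoa et~al.(2025)]{RSS25}
Randrianarisoa, T., Steinberger, L. and Szab\'o, B. (2025).
Towards multi-purpose locally differentially private synthetic data release via
spline wavelet plug-in estimation. arXiv:2508.13969.

\bibitem[Rohde and Steinberger(2020)]{Rohde20}
Rohde, A. and Steinberger, L. (2020).
Geometrizing rates of convergence under local differential privacy constraints.
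\emph{Ann. Statist.} \textbf{48}, 2646--2670.

\bibitem[Shadrin(2001)]{Shadrin01}
Shadrin, A.~Yu. (2001).
The $L_\infty$-norm of the $L_2$-spline projector is bounded independently of the
knot sequence: a proof of de Boor's conjecture.
\emph{Acta Math.} \textbf{187}, 59--137.

\end{thebibliography}

\end{document}
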